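\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\M{\mathbf M}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A short proof of the generic density of minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Irie, Marques and Neves that closed embedded minimal hypersurfaces are dense for a $C^\infty$-generic metric on a closed manifold of dimension $3$ to $7$. The only deep result used is the Almgren--Pitts existence theorem for a single homotopy class. The theorems of Borsuk--Ulam and Sard take the place of the Weyl law, the Morse index estimates, Sharp's compactness theorem and the bumpy metrics theorem.
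\end{abstract}

\maketitle

\section{Introduction}

Min-max theory produces a closed minimal hypersurface in every closed Riemannian manifold of dimension $3$ to $7$. By itself it does not tell us how many there are, or where they lie. The first question was raised by Yau:

\medskip

{\bf Conjecture} (Yau \cite{yau}, 1982): \textit{The number of closed immersed minimal surfaces in a closed Riemannian three-manifold is always infinite.}

\medskip

Irie, Marques and Neves \cite{imn} obtained the generic case by answering the second question. The purpose of this paper is to give a simpler proof of their result.

\medskip

{\bf Main Theorem}: \textit{Suppose $M^{n+1}$ is a closed manifold and $3\leq n+1\leq 7$. There is a $C^\infty$-residual set of Riemannian metrics on $M$ for which every nonempty open subset of $M$ is met by a closed, smooth, embedded minimal hypersurface.}

\medskip

The conjecture has since been proven for all metrics by Song \cite{song-yau}, and density has been refined to equidistribution by Marques, Neves and Song \cite{mns}.

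The proof in \cite{imn} enlarges the metric inside an open set and follows the volume spectrum $\{\omega_k\}$ along the deformation. Besides min-max existence theory, it has three substantial inputs:
\begin{itemize}
\item[(a)] the Weyl law of Liokumovich, Marques and Neves \cite{lmn}, to show that some $\omega_k$ increases;
\item[(b)] the index estimates of Marques and Neves \cite{mn-index} and the compactness theorem of Sharp \cite{sharp}, to show that $\omega_k$ is the area of a minimal hypersurface with multiplicities;
\item[(c)] the bumpy metrics theorem of White \cite{white1,white2}, with \cite{sharp} again, to arrange that there are only countably many such areas.
\end{itemize}
Several other proofs are known. Gaspar and Guaraco \cite{gg} use a Weyl law for the Allen--Cahn energy. Li \cite{li} keeps (a) and (c), and replaces (b) by a compactness theorem for hypersurfaces that are stable in enough annuli. Song \cite{song}, in extending the theorem to certain noncompact manifolds, found an argument that avoids (a). To our knowledge, all earlier proofs rely on White's theory and on some version of (b).

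The proof given here uses none of (a), (b), (c). Apart from textbook facts, it needs only the following theorem, which also underlies \cite{imn}. The terminology and the exact references are in Section 2.

\medskip

{\bf Min-max Theorem} (Almgren \cite{almgren}, Pitts \cite{pitts}, Schoen--Simon \cite{ss}): \textit{Let $\Phi$ be a family of boundaries in a closed Riemannian manifold $(M^{n+1},g)$, $3\leq n+1\leq 7$. If the min-max value ${\bf L}(\Phi,g)$ of its homotopy class is positive, then
$$
{\bf L}(\Phi,g)=m_1\area_g(\Sigma_1)+\dots+m_N\area_g(\Sigma_N)
$$
for some $m_j\in\N$ and some disjoint, connected, closed, smooth, embedded minimal hypersurfaces $\Sigma_j$.}

\medskip

This is the only place where the restriction on the dimension is needed.

Here is the idea of the proof. As in \cite{imn}, and in the earlier work of Irie \cite{irie} on Reeb flows, we take an increasing path of metrics $g_t$, $0\leq t\leq 1$, that agree with $g=g_0$ outside an open set $U$. The widths $w_k$ that we use are defined by a Borsuk--Ulam property. At the cost of one parameter, we can require all members of a sweepout to nearly bisect a ball in $U$. This gives $w_{k+1}(g_1)\geq w_k(g)+c$, with $c>0$ independent of $k$. Zero sets of polynomials show that $w_k(g)$ does not grow linearly, so $w_k(g_1)>w_k(g)$ for some $k$. We claim no novelty for this step. Both of its ingredients go back to Gromov \cite{gromov} and Guth \cite{guth}, the possibility of avoiding the Weyl law is due to Song \cite{song}, and the same two-metric inequality is used for the same purpose by Nguyen \cite[Section 2.6]{nguyen}, for parametrized surfaces in higher codimension.

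The further simplification comes from two observations. First, there is no need to realize $w_k$ by a minimal hypersurface. If $w_k$ increases, then so does the min-max value of one fixed homotopy class, and the Min-max Theorem applies directly to that class. This removes (b). Second, for \emph{every} smooth metric the areas of minimal hypersurfaces, counted with multiplicities, form a set of measure zero. This removes (c). The min-max value covers an interval as $t$ varies, so at some time it lies outside the null set associated with $g$. At that time the min-max hypersurface has to enter $U$.

The second observation is modeled on the corresponding fact for periods of Reeb orbits, used in \cite{irie}. Its proof is the classical combination of Lyapunov--Schmidt reduction with Sard's theorem. Li \cite[Section 4]{li} had pointed out that the argument of \cite{imn} only requires the set of areas to have empty interior. The final perturbation, which makes the hypersurface persist for nearby metrics, is the one from \cite{imn}, and we include a short proof.

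\section{Preliminaries}

We may assume that $M$ is connected, since the components can be treated separately. From now on minimal hypersurfaces are closed, smooth and embedded. They may be disconnected or one-sided.

Let $\mathcal C$ be the space of subsets of $M$ of finite perimeter, modulo null sets, with the distance $\vol(\Omega\triangle\Omega')$. Let $\mathcal Z=\{\partial\Omega:\Omega\in\mathcal C\}$ be the space of their modulo two boundaries, with the flat topology. By the constancy theorem and the isoperimetric inequality, $\mathcal Z$ is the quotient of $\mathcal C$ by the free isometric involution $\Omega\mapsto M\setminus\Omega$. Thus $\partial:\mathcal C\to\mathcal Z$ is a double covering (see \cite[Section 5]{mn-topology}). We write $\|T\|_g$ for the area measure of $T\in\mathcal Z$ and $\M_g(T)=\|T\|_g(M)$ for its mass. If $h\geq 0$ is a smooth function, then
\begin{equation}\label{conformal}
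\M_{g'}(T)=\M_g(T)+\int h\,d\|T\|_g\qquad\text{for } g'=(1+h)^{2/n}g.
\end{equation}

A {\em family} is a continuous map $\Phi:X\to\mathcal Z$, defined on a nonempty finite simplicial complex, that does not concentrate mass:
$$
\sup_{x\in X,\ p\in M}\|\Phi(x)\|_g(B_r(p))\to 0\qquad\text{as } r\to 0.
$$
This notion does not depend on $g$. It implies that $\M_g(\Phi):=\sup_{x}\M_g(\Phi(x))$ is finite. We set
$$
{\bf L}(\Phi,g)=\inf\{\M_g(\Psi):\ \Psi:X\to\mathcal Z\text{ is a family homotopic to }\Phi\}.
$$

The Min-max Theorem is Theorem 3.8 of \cite{mn-index}, which precedes the index estimates of that paper and does not use them. It is stated there for maps that are continuous in the ${\bf F}$-metric, and this gives the same number ${\bf L}$. Indeed, such maps do not concentrate mass. Conversely, by the interpolation theorems \cite[Theorems 3.9, 3.10 and Corollary 3.12(ii)]{mn-infinitely}, for every family $\Psi$ and every $\varepsilon>0$ there is an ${\bf F}$-continuous map $\Psi'$ homotopic to $\Psi$ with $\M_g(\Psi')\leq\M_g(\Psi)+\varepsilon$.

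A family $\Phi$ determines a double cover of its domain,
$$
\widetilde X=\{(x,\Omega)\in X\times\mathcal C:\partial\Omega=\Phi(x)\},
$$
with the involution $\tau(x,\Omega)=(x,M\setminus\Omega)$. A map $f:\widetilde X\to\R^k$ is {\em odd} if $f\circ\tau=-f$.

\medskip

{\bf Definition:} Let $k\geq 1$. A family $\Phi$ is a {\em $k$-sweepout} if every continuous odd map $\widetilde X\to\R^k$ has a zero. We put
$$
w_k(g)=\inf\{\M_g(\Phi):\Phi\text{ is a $k$-sweepout}\}.
$$

\medskip

This is the definition of the volume spectrum with Krasnoselskii's genus in place of cup powers. Homotopic maps pull back isomorphic double covers, so a family homotopic to a $k$-sweepout is again a $k$-sweepout.

\begin{lemm}\label{sublinear}
For every metric $g$ we have $\liminf_{k\to\infty}w_k(g)/k=0$.
\end{lemm}

\begin{proof}
Cover $M$ by open coordinate balls $D_1,\dots,D_q$ whose charts $\varphi_j$ extend to neighborhoods of their closures. The open sets $A_j=D_j\setminus\bigcup_{i<j}\overline{D_i}$ are disjoint, and they cover the complement of $E=\bigcup_j\partial D_j$. Given $d\geq 1$, let $S^k$ be the unit sphere in the space of polynomials of degree at most $d$ on $\R^{n+1}$. Then $k=\binom{d+n+1}{n+1}-1\geq d^2/2$. For $P\in S^k$ define
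$$
\Omega_P=\bigcup_j\,\{p\in A_j:P(\varphi_j(p))>0\}.
$$

The topological boundary of $\Omega_P$ lies in the union of $E$ and the sets $\{p\in D_j:P(\varphi_j(p))=0\}$. Almost every line meets $\{P=0\}$ in at most $d$ points. By Crofton's formula, the area of $\{P=0\}$ in a Euclidean ball of radius $r$ is therefore at most $C(n)\,d\,r^n$. Since the charts are bi-Lipschitz, $\Omega_P\in\mathcal C$ and
\begin{equation}\label{crofton}
\|\partial\Omega_P\|_g(B_r(p))\leq C\,d\,r^n\qquad\text{for all } p\in M,\ r>0,
\end{equation}
where $C$ depends only on $g$ and the charts.

The set $\{P=0\}$ has zero volume. Hence $\Omega_{-P}=M\setminus\Omega_P$ in $\mathcal C$, and $P\mapsto\Omega_P$ is continuous by dominated convergence. Together with \eqref{crofton}, this shows that $\Phi([P])=\partial\Omega_P$ is a family on $X=\mathbb{RP}^k$. If $f:\widetilde X\to\R^k$ is continuous and odd, then $P\mapsto f([P],\Omega_P)$ is an odd map on $S^k$, and it has a zero by the Borsuk--Ulam theorem. So $\Phi$ is a $k$-sweepout. Now \eqref{crofton} gives $w_k(g)\leq C'd\leq C'\sqrt{2k}$ with $C'$ independent of $d$, and we let $d\to\infty$.
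\end{proof}

\begin{lemm}\label{increase}
Let $g'=(1+h)^{2/n}g$, where $h\geq 0$ is smooth and not identically zero. Then $w_k(g')>w_k(g)$ for some $k$.
\end{lemm}

\begin{proof}
Fix a coordinate ball $B$ with closure in $\{h>0\}$, and define
$$
v(\Omega)=\vol_g(B\cap\Omega)-\vol_g(B\setminus\Omega).
$$
This function is continuous on $\mathcal C$, and $v(M\setminus\Omega)=-v(\Omega)$. If $|v(\Omega)|\leq\frac12\vol_g(B)$, then $\Omega$ and its complement each fill at least a quarter of $B$. By the relative isoperimetric inequality in $B$ and \eqref{conformal}, there is $c>0$ such that
\begin{equation}\label{gain}
|v(\Omega)|\leq\tfrac12\vol_g(B)\quad\Longrightarrow\quad \M_g(\partial\Omega)+c\leq\M_{g'}(\partial\Omega).
\end{equation}

Let $\Phi:X\to\mathcal Z$ be a $(k+1)$-sweepout. We view $v$ as an odd function on $\widetilde X$. It has a zero, because $(v,0,\dots,0)$ does, and $|v|$ descends to a continuous function on $X$. Subdivide $X$ until $|v|$ oscillates by at most $\frac12\vol_g(B)$ on each simplex. Let $Y$ be the union of the closed simplices that contain a zero of $|v|$. By \eqref{gain},
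$$
\M_g(\Phi|_Y)+c\leq\M_{g'}(\Phi).
$$

We claim that $\Phi|_Y$ is a $k$-sweepout. Let $f:\widetilde Y\to\R^k$ be continuous and odd. Extend it to a continuous map $F$ on $\widetilde X$ by Tietze's theorem, and make the extension odd by replacing $F$ with $\frac12(F-F\circ\tau)$. The odd map $(F,v):\widetilde X\to\R^{k+1}$ has a zero. This point lies in $\widetilde Y$ because $v$ vanishes there, so it is a zero of $f$. The claim follows.

Taking the infimum over $\Phi$, we obtain
$$
w_k(g)+c\leq w_{k+1}(g')\qquad\text{for all }k\geq 1.
$$
If we had $w_k(g')\leq w_k(g)$ for all $k$, induction would give $w_k(g)\geq (k-1)c$. This contradicts Lemma \ref{sublinear}.
\end{proof}

The next two propositions use the standard description of hypersurfaces near a minimal hypersurface $\Sigma$ of $(M,g)$. Fix $\alpha\in(0,1)$, and let $C^{j,\alpha}$ denote the H\"older spaces of sections of the normal bundle of $\Sigma$. For small $u\in C^{2,\alpha}$, let $\Sigma_u=\{\exp^g_x u(x):x\in\Sigma\}$. Its area in a smooth metric $\gamma$ has the form
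$$
\area_\gamma(\Sigma_u)=\int_\Sigma F_\gamma(x,u,\nabla u)\,dA_g,
$$
where $F_\gamma$ is smooth and $F_g(x,0,0)=1$. Let $H(\gamma,u)\in C^{0,\alpha}$ be the Euler--Lagrange operator of this integral. It vanishes exactly when $\Sigma_u$ is minimal for $\gamma$, and then $u$ is smooth by elliptic regularity. The map $H$ is $C^\infty$ in $u$ for each smooth $\gamma$, and it is jointly $C^1$ when $\gamma$ ranges over $C^4$ metrics. The linearization
$$
J=D_uH(g,0)=-\Delta_\Sigma^\perp-|A|^2-{\rm Ric}(\nu,\nu)
$$
is the Jacobi operator. It is elliptic and self-adjoint, so it has discrete spectrum and is Fredholm of index zero from $C^{2,\alpha}$ to $C^{0,\alpha}$.

Let $\mathcal A(g)\subset\R$ be the set of all sums $\sum_j m_j\area_g(\Sigma_j)$, where $m_j\in\N$ and the $\Sigma_j$ are the components of a minimal hypersurface of $(M,g)$.

\begin{prop}\label{null}
For every smooth metric $g$, the set $\mathcal A(g)$ has Lebesgue measure zero.
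\end{prop}

\begin{proof}
Fix a minimal hypersurface $\Sigma$ with components $\Sigma_1,\dots,\Sigma_N$. Let $\pi$ be the $L^2$-orthogonal projection onto the finite-dimensional space $K=\ker J$. The image of $J$ is orthogonal to $K$, so $J+\pi:C^{2,\alpha}\to C^{0,\alpha}$ is injective. Having index zero, it is invertible. By the Inverse Function Theorem,
$$
G(u)=H(g,u)+\pi u
$$
is a $C^\infty$ diffeomorphism from a neighborhood $O$ of $0$ in $C^{2,\alpha}$ onto an open subset of $C^{0,\alpha}$. Thus $W=\{u\in O:G(u)\in K\}$ is a finite-dimensional $C^\infty$ manifold.

Suppose that $u\in O$ and $\Sigma_u$ is minimal. Then $G(u)=\pi u$, so $u\in W$. Moreover, for each $m\in\N^N$, the point $u$ is critical for the $C^\infty$ function
$$
a_m(u)=\sum_{j=1}^N m_j\int_{\Sigma_j}F_g(x,u,\nabla u)\,dA_g
$$
on $O$, and hence for $a_m|_W$. By Sard's theorem the critical values of $a_m|_W$ form a null set. There are countably many $m$, so the minimal graphs $\Sigma_u$ with $u\in O$ contribute a null set to $\mathcal A(g)$.

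It remains to see that countably many such sets of graphs contain all minimal hypersurfaces. Up to diffeomorphism there are countably many closed $n$-manifolds $S$. For each $S$, the space of minimal embeddings $S\to (M,g)$ is second countable in the $C^\infty$ topology. An embedding with image $\Sigma$ has a neighborhood in which every image is a graph $\Sigma_u$ with $u\in O$, and countably many of these neighborhoods cover the space.
\end{proof}

Let $\mathcal M$ be the space of smooth metrics on $M$ with the $C^\infty$ topology. For an open set $U\subset M$, let $\mathcal M_U$ consist of the metrics for which some minimal hypersurface meets $U$.

\begin{prop}\label{persist}
Every $g\in\mathcal M_U$ is a $C^\infty$ limit of metrics that are conformal to $g$ and lie in the interior of $\mathcal M_U$.
\end{prop}

\begin{proof}
Let $\Sigma$ be a minimal hypersurface of $(M,g)$ that meets $U$. Following \cite[Proposition 2.3]{imn}, take a smooth function $\rho\geq0$ on $M$ equal to ${\rm dist}_g(\cdot,\Sigma)^2$ near $\Sigma$. Set $\gamma_s=(1+s\rho)^{2/n}g$ for $s>0$. For small $u$,
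$$
\area_{\gamma_s}(\Sigma_u)=\area_g(\Sigma_u)+s\int_\Sigma|u|^2F_g(x,u,\nabla u)\,dA_g.
$$
Hence $H(\gamma_s,0)=0$ and $D_uH(\gamma_s,0)=J+2s$. The spectrum of $J$ is discrete, so this operator is invertible for all small $s>0$. For such $s$, the Implicit Function Theorem gives each metric $\gamma$ near $\gamma_s$ a minimal hypersurface $\Sigma_{u(\gamma)}$, with $u(\gamma)\to 0$ as $\gamma\to\gamma_s$. It meets $U$ when $\gamma$ is close enough to $\gamma_s$. So $\gamma_s$ is an interior point of $\mathcal M_U$, and $\gamma_s\to g$ as $s\to 0$.
\end{proof}

\section{Proof of the Main Theorem}

\begin{prop}\label{dense}
If $3\leq n+1\leq 7$ and $U\subset M$ is open and nonempty, then the interior of $\mathcal M_U$ is dense in $\mathcal M$.
\end{prop}

\begin{proof}
Let $\mathcal V\subset\mathcal M$ be an open set containing a metric $g$. By Proposition \ref{persist}, it is enough to show that $\mathcal V$ meets $\mathcal M_U$. Take a smooth function $h\geq0$, not identically zero, with support in $U$. After multiplying $h$ by a small positive constant, we have
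$$
g_t=(1+th)^{2/n}g\in\mathcal V\qquad\text{for all }t\in[0,1].
$$

By Lemma \ref{increase}, there are $k\geq 1$ and a $k$-sweepout $\Phi$ with $\M_g(\Phi)<w_k(g_1)$. We fix this $\Phi$ and put $L(t)={\bf L}(\Phi,g_t)$. All families homotopic to $\Phi$ are $k$-sweepouts, so
$$
0\leq L(0)\leq\M_g(\Phi)<w_k(g_1)\leq L(1)<\infty.
$$
The function $L$ is continuous, because \eqref{conformal} gives
$$
L(s)\leq L(t)\leq\big(1+(t-s)\max h\big)L(s)\qquad\text{for }0\leq s\leq t\leq 1.
$$
It therefore takes every value in the interval $(L(0),L(1))$. By Proposition \ref{null}, we can choose $t$ with $L(t)>0$ and $L(t)\notin\mathcal A(g)$.

The Min-max Theorem provides a minimal hypersurface $\Sigma$ of $(M,g_t)$, with components $\Sigma_j$, and integers $m_j\in\N$ such that
$$
L(t)=\sum_j m_j\area_{g_t}(\Sigma_j).
$$
If $\Sigma$ were disjoint from $U$, then $g_t$ and $g$ would agree on a neighborhood of $\Sigma$. Each $\Sigma_j$ would be minimal for $g$, with the same area, and $L(t)$ would belong to $\mathcal A(g)$. Hence $\Sigma$ meets $U$, and $g_t\in\mathcal V\cap\mathcal M_U$.
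\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take nonempty open sets $U_1,U_2,\dots$ that form a basis for the topology of $M$. By Proposition \ref{dense}, the intersection of the interiors of the sets $\mathcal M_{U_i}$ is residual in $\mathcal M$. For a metric in this intersection, every $U_i$, and hence every nonempty open set, is met by a minimal hypersurface.
\end{proof}

Both deformations used above are conformal. The same proof therefore shows that the conclusion holds for a residual set of metrics in each conformal class.

\end{document}
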